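# Existence and Instability of Scalar Lumps with Two Horizons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Static, spherically symmetric spacetimes in which a scalar field crosses a potential barrier between two horizons are known from numerical work. We prove that they exist for general positive barriers, with any prescribed number of crossings and ratio of horizon radii, once the curvature of the barrier exceeds a threshold fixed by a linear problem. This includes lumps enclosed by two black holes and lumps surrounded by a re-collapsing universe. For the double well we find the exact set of parameters that admit lumps. We also prove that in any analytic potential a lump with $n$ interpolations has at least $n$ growing modes. When the sphere radius is monotonic, the $n$th growth rate lies between the two surface gravities.

## I. Introduction

No-hair theorems forbid a static, spherical black hole in de Sitter space from supporting a scalar field with a convex potential. Torii, Maeda and Narita [1] showed this, and found numerically that a double well does support hair. Their examples were unstable, and they conjectured that a solution with $n$ nodes has $n$ unstable modes. Gregory, Moss and Oshita [2] met such solutions in black hole seeded vacuum decay and computed thresholds for their appearance. Lavrelashvili and Lehners [3] then allowed the sphere radius to be non-monotonic. In a numerical survey of the double well they discovered two further classes of these "scalar lumps". In one the cosmological horizon hides a re-collapsing universe, and in the other both horizons belong to black holes. Related solutions with one horizon were studied in [4, 5]. To our knowledge, existence has so far rested on numerics and linearisation, and the stability of the double black hole solutions has not been analysed.

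Our aim is to treat these questions analytically, with full backreaction. The potential $V(\varphi)$ is always real-analytic. We call it a *barrier* if it is positive and there are $\varphi_-<0<\varphi_+$ such that

$$V_\varphi(\varphi_\pm)=0,\qquad \varphi V_\varphi<0\ \text{ on }(\varphi_-,\varphi_+)\setminus\{0\},\qquad m^2\equiv-V_{\varphi\varphi}(0)>0 .$$

No symmetry is assumed. We set $\beta=m^2/(\kappa V(0))$, where $\kappa=8\pi G$. There are three main results.

First, let $V$ be a barrier, $n\ge1$ and $q>0$. A lump with $n$ interpolations and horizon radii in the ratio $R_2/R_1=q$ exists whenever

$$\beta>\beta_n(q).\tag{1}$$

Here $\beta_n(q)$ is an eigenvalue on Schwarzschild–de Sitter (SdS) space. It is independent of $V$ and obeys

$$\beta_n(1)=n(n+1),\qquad \beta_n(q)<\tfrac23n(2n+3).\tag{2}$$

The lumps with $q=1$ always lie between two black holes. For $\beta\ge\frac23n(2n+3)$ every ratio occurs. None of the thresholds (1) can be lowered within the class of barriers.

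Second, a potential with $V_{\varphi\varphi}+2\kappa V\geq0$ everywhere admits no lump. This extends the no-hair theorem of [1] to a class of non-convex potentials. For the double well

$$V=\frac\Lambda\kappa+\frac\lambda4(\varphi^2-v^2)^2,\qquad \Lambda,\lambda,v>0,\tag{3}$$

the necessary and sufficient conditions meet. Lumps exist *if and only if*

$$\lambda v^2\,(2-\kappa v^2)>4\Lambda ,\tag{4}$$

and double black hole solutions exist throughout this region.

Third, in any potential, every lump with $n$ interpolations has at least $n$ exponentially growing spherical modes, counted with multiplicity. This proves the lower bound in the conjecture of [1] and extends it to all the classes of [3].

## II. Ansatz and field equations

### A. General gauge

We consider a minimally coupled scalar with Lagrangian $\mathcal R/2\kappa-\frac12(\nabla\varphi)^2-V$, and use the metric

$$ds^2=-f(r)\,dt^2+\frac{dr^2}{f(r)}+R(r)^2d\Omega_2^2 .$$

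With $'=d/dr$ and the abbreviations

$$w=R^2f,\qquad P=w\varphi',\qquad Q=fRR',$$

the field equations [3] read

$$P'=R^2V_\varphi,\tag{5}$$

$$(R^2f')'=-2\kappa R^2V,\tag{6}$$

$$R''=-\tfrac\kappa2R\varphi'^2,\tag{7}$$

$$Q'=1-\kappa R^2V.\tag{8}$$

The last of these is the constraint, simplified using (7). One is free to shift and reflect $r$, and to rescale $r\to cr$, $f\to c^2f$.

A *lump* is a solution on $[r_1,r_2]$ with $f,R\in C^2$, $R>0$ and non-constant $\varphi\in C^1$, where $f$ is positive inside the interval and has simple zeros at both ends. The horizons have radii $R_i=R(r_i)$ and surface gravities $\gamma_i=|f'(r_i)|/2$.

Near a horizon placed at $r=0$, Eq. (5) gives

$$\varphi'(r)=\frac{r}{w(r)}\int_0^1(R^2V_\varphi)(zr)\,dz .$$

With this substitution, (5)–(7) become integral equations for $\varphi$, $R^2f'$ and $R$. They define a contraction on a small real interval, and equally on a small complex disc. Hence lumps are analytic up to and across their horizons, and depend continuously on their horizon data there.

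We will often use the following fact.

**(U)** If $V_\varphi$ and $f\varphi'$ vanish at the same point of $[r_1,r_2]$, then $\varphi$ is constant.

In the interior this is ordinary uniqueness. At a horizon it follows from the formula above and Gronwall's inequality. It only requires $V_\varphi$ to be Lipschitz.

By (U), a lump has $\varphi'\neq0$ on both horizons, and the zeros of $\varphi'$ are simple. We say that it has $n$ *interpolations* if $\varphi'$ has $n-1$ zeros. For a barrier, and $\varphi_-<\varphi<\varphi_+$, this means that $\varphi$ has $n$ zeros, because $P$ vanishes at both ends and $P'$ has the sign of $-\varphi$. By (7), $R$ is strictly concave.

### B. Schwarzschild–de Sitter solutions

Put the scalar on top of the barrier, and use units $\kappa V(0)=1$ in this subsection. For each ratio $q>1$ there is one SdS solution,

$$R=r,\qquad f=1-\frac{2M}r-\frac{r^2}3,\qquad 0<M<\tfrac13 .$$

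Reflection gives $q<1$, and $q=1$ is the Nariai solution $R=1$, $f=1-r^2$. We define $0=\beta_0<\beta_1(q)<\beta_2(q)<\dots$ as the eigenvalues of

$$-(R^2fu')'=\beta_jR^2u,\tag{9}$$

with $u$ regular at both horizons. This is a Sturm–Liouville problem of Legendre type. Its eigenvalues are simple, and the eigenfunction $u_j$ has $j$ zeros.

For $q=1$ the $u_j$ are Legendre polynomials, so $\beta_n(1)=n(n+1)$, as in [2]. (In [3] the degree $2n-1$ is assigned to $n$ interpolations. Counting zeros on the full interval $-1<r<1$ gives degree $n$.) The number $\frac23n(2n+3)$ is the known value for pure de Sitter space [2, 4]. We now show that it is an upper bound for every $M$.

Let $\Delta=r^2f$ and $W_k=r^2\Delta^k$. Let $\beta^{(k)}_j$, $j\ge0$, be the min–max values, over smooth functions, of

$$\mathcal Q_k[u]=\int W_kfu'^2\,dr\Big/\int W_ku^2\,dr .$$

Then $\beta_j^{(0)}=\beta_j$ and $\beta_0^{(k)}=0$. The function $A=r\Delta^{k+1}$ satisfies

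$$-\left(\frac{A'}{W_k}\right)'=r\,c_k,\qquad c_k=\tfrac23(4k+5)-\frac{2(k+2)M}{r^3}.$$

Write $u'=rh$, so that $W_kfu'=Ah$. Integration by parts gives

$$\int W_kfu'^2=\int W_{k+1}h^2=-\int(Ah)'u,\qquad \int\frac{(Ah)'^2}{W_k}=\int W_{k+1}\left(fh'^2+c_kh^2\right).$$

The Cauchy–Schwarz inequality then yields $\mathcal Q_k[u]\le\mathcal Q_{k+1}[h]+\max c_k$. A space of functions $h$ produces a space of functions $u$ with one more dimension, so

$$\beta^{(k)}_{j+1}<\beta^{(k+1)}_j+\tfrac23(4k+5).$$

Summing over $k=0,\dots,n-1$ proves (2).

## III. Existence of solutions

Our strategy is to prescribe the ratio of the horizon radii and let the constraint fix their overall size afterwards. The resulting boundary value problem has bounds that hold however strong the backreaction is. We can then apply the degree argument by which Rabinowitz [6] treated nonlinear Sturm–Liouville problems.

### A. A fixed point problem

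Let $V$ be a barrier and choose $[r_1,r_2]=[0,1]$. It suffices to solve (5)–(7) with

$$f(0)=f(1)=0,\qquad R(0)=1,\qquad R(1)=q .\tag{10}$$

Indeed, differentiation using (5)–(7) shows that

$$\mathcal C\equiv Q'+\kappa R^2V=fR'^2+f'RR'-\kappa R^2\left(\tfrac12f\varphi'^2-V\right)$$

is constant. Since $Q$ vanishes at both ends, $\mathcal C=\kappa\int_0^1R^2V\,dr>0$. The rescaling $R\to R/\sqrt{\mathcal C}$ preserves (5)–(7) and $q$, and enforces (8).

For the moment, continue $V$ by constants outside $[\varphi_-,\varphi_+]$. Then $V\ge V_{\min}>0$ and $|V_\varphi|\le D$, and $V_\varphi$ has a Lipschitz constant $L$. We also replace (5) by

$$P'=\mu R^2V_\varphi,\qquad0<\mu\le1.\tag{11}$$

A non-constant solution stays inside $(\varphi_-,\varphi_+)$, since otherwise (U) would apply at an extremum of $\varphi$. So it does not feel the change of potential. Again by (U), its zeros are simple and lie in $(0,1)$.

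Now let $R$ be any positive concave $C^2$ function, and let $f$ solve (6) with $f(0)=f(1)=0$. Concavity implies $-1/(1-r)\le R'/R\le1/r$, and therefore

$$R^{-2}\left[R^2\,(r(1-r))'\right]'=-2+2(1-2r)\frac{R'}R\ge-4 .$$

The maximum principle gives

$$f\ge\tfrac12\kappa V_{\min}\,r(1-r).\tag{12}$$

Thus $f$ is automatically positive, with simple zeros at the ends.

We define a map $T$ on pairs $(\varphi,\omega)\in C^1[0,1]\times C[0,1]$. First determine $R$ from $R''=-|\omega|$, and then $f$ from (6), using (10). With $\langle\cdot\rangle$ the average with weight $R^2$, set $T(\varphi,\omega)=(\tilde\varphi,\tilde\omega)$, where

$$\tilde\varphi'=\frac\mu w\int_0^rR^2\left(V_\varphi-\langle V_\varphi\rangle\right)dr,\qquad\langle\tilde\varphi\rangle=\Big\langle\varphi+\frac{V_\varphi}{m^2}\Big\rangle,\qquad\tilde\omega=\frac\kappa2R\tilde\varphi'^2 .$$

At a fixed point $\langle V_\varphi\rangle=0$ and $\omega\geq0$. So the fixed points are exactly the solutions of (6), (7), (10) and (11).

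Both $w$ and the integral in $\tilde\varphi'$ vanish at the two ends and have Lipschitz derivatives. By (12) their quotient is Lipschitz, uniformly for bounded $(\varphi,\omega)$, and it depends continuously on $(\varphi,\omega,\mu,q)$ in the supremum norm. Hence $T$ is continuous and compact.

### B. Bounds on the solutions

For $r_*\le r\le\frac12$, concavity gives $R(r_*)\le2R(r)$, and there is a mirror statement on the other half of the interval. Integrating (11) from the nearer horizon and using (12), we find

$$f|\varphi'|\le8\mu D\,r(1-r),\qquad|\varphi'|\le\frac{16\mu D}{\kappa V_{\min}} .\tag{13}$$

If $\varphi$ has a zero, we may replace $D$ by $L\max|\varphi'|$ here. Consequently there is no non-constant solution with a zero when $\mu<\kappa V_{\min}/(16L)$.

Next we show that $R$ is bounded when $q$ ranges over a compact subset of $(0,\infty)$. Suppose that $\max R\to\infty$ along a sequence of solutions, and put $\hat R=R/\max R$. This function tends to zero at both ends. It obeys $\hat R\ge\min(r,1-r)$ by concavity, and its first two derivatives are bounded by (7) and (13). For fixed small $\epsilon>0$ it follows that

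$$S_-=\int_0^\epsilon\hat R^{-2}dr\to\infty,\qquad S_+=\int_{1-\epsilon}^1\hat R^{-2}dr\to\infty .$$

On $[\epsilon,1-\epsilon]^2$, the Dirichlet Green function of $-\partial_r\hat R^2\partial_r$ is at least $S_-S_+/(S_-+S_++\epsilon^{-2})$, which diverges. By (6), $f\to\infty$ at each interior point. By (13), $\varphi'\to0$ pointwise and boundedly, so $\int|\hat R''|\,dr\to0$. This is impossible for functions with maximum one whose end values tend to zero.

The non-constant fixed points are therefore bounded in $C^1\times C$, uniformly in $\mu$ and locally uniformly in $q$.

### C. Counting the solutions

We use three standard properties of the Leray–Schauder index [7].

- The total index of a compact set of fixed points, isolated from all others, is invariant under deformations that keep it compact and isolated.
- If this index is non-zero along a compact parameter interval, a connected set of fixed points covers the interval.
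- A non-degenerate fixed point has index $(-1)^N$, where $N$ counts the eigenvalues greater than one of the linearised map, with algebraic multiplicity.

The origin is a fixed point of $T$, and represents the SdS solution with ratio $q$. The linearisation there is $(\varphi,\omega)\mapsto(K\varphi,0)$. The operator $K$ is symmetric with respect to the weight $R^2$, annihilates constants, and satisfies $Ku_j=(\mu\beta/\beta_j)u_j$ for $j\ge1$. So the index of the origin changes from $(-1)^{n-1}$ to $(-1)^n$ as $\mu$ increases through $\mu_n=\beta_n(q)/\beta$. Condition (1) says that $\mu_n<1$.

Let $\mathcal S_n$ be the set of fixed points for which $\varphi$ has exactly $n$ zeros. The number of simple interior zeros is stable in $C^1$. Hence $\mathcal S_n$ is isolated from the other fixed points, except that it may accumulate at the origin.

If non-zero fixed points tend to the origin, compactness implies that a subsequence of $\varphi/\|\varphi\|$ converges in $C^1$ to an eigenfunction of $K$ with eigenvalue one. Thus $\mathcal S_n$ can reach the origin only at $\mu=\mu_n$. Near that value, all small non-zero fixed points belong to $\mathcal S_n$.

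Together with the bounds above, this shows that $\mathcal S_n$ has an index $d$ for $\mu\ne\mu_n$, locally constant in $(\mu,q)$. Since $\mathcal S_n$ is empty for small $\mu$, we have $d=0$ for $\mu<\mu_n$. Across $\mu_n$, the index of $\mathcal S_n\cup\{0\}$ is constant. Therefore

$$d=(-1)^{n-1}-(-1)^n\neq0\qquad\text{for }\mu_n<\mu\le1 .$$

Setting $\mu=1$ proves the existence statement (1). Moreover, any compact interval of ratios $q$ on which (1) holds is covered by a connected family of lumps with $n$ interpolations.

### D. Types of solutions

We return to the original potential and continue the solution past $r_2$. There $f<0$ and $f'<0$, by (6). The energy density $\mathcal E=V-\frac12f\varphi'^2$ is positive and obeys

$$(R^4\mathcal E)'=\tfrac12R^4f'\varphi'^2+4R^3R'V .$$

Once $R'<0$, the right hand side is negative, so the fields remain regular as long as $R$ stays away from zero. Concavity then drives $R$ to zero at a finite value of $r$. The mirror statement holds past $r_1$.

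For $q=1$, strict concavity gives $R'(r_1)>0>R'(r_2)$. The spheres thus shrink to zero behind both horizons. These are the double black hole ("red") solutions of [3], and they exist for every barrier with $\beta>n(n+1)$.

For the other new class of [3], suppose that

$$\beta\ge\tfrac23n(2n+3),\qquad\eta\equiv\frac{64D^2}{\kappa V_{\min}^2}<1 .$$

In the double well the second condition holds for small $v$ at fixed $\beta$. Equations (7) and (13) give $|R''|\le2\eta\max R$. If $R'$ vanishes somewhere in $[0,1]$, then $R(0)\ge(1-\eta)\max R$. All our lumps with $q>1/(1-\eta)$ therefore have $R'>0$.

Consider a connected family joining such a ratio to $q=1$. It contains a lump with $R'(r_2)=0$ that is a limit of lumps with $R'(r_2)>0$. The limiting lump has $R''(r_2)<0$. By continuity, the nearby lumps reach their maximal radius just outside the cosmological horizon and then re-collapse. These are the "green" solutions.

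## IV. Limits of existence

Now let $V$ be arbitrary. Equations (5)–(7) imply

$$\left(\frac{P'}{R^2}\right)'=V_{\varphi\varphi}\varphi',\qquad\left(\frac{w'}{R^2}\right)'=-2\kappa V-\kappa f\varphi'^2-2f\frac{R'^2}{R^2}.$$

Since $w^2\varphi''=wP'-w'P$, we also have

$$\left(\frac{w^2\varphi''}{R^2}\right)'=w\left(\frac{P'}{R^2}\right)'-P\left(\frac{w'}{R^2}\right)'.$$

Multiplying by $\varphi'$ and integrating between the horizons gives an identity of Bochner type,

$$\int_{r_1}^{r_2}w\left[f\varphi''^2+\left(V_{\varphi\varphi}+2\kappa V+\kappa f\varphi'^2+2f\frac{R'^2}{R^2}\right)\varphi'^2\right]dr=0 .\tag{14}$$

Every lump must therefore visit field values where $V_{\varphi\varphi}+2\kappa V<0$. A criterion of this kind is known for $O(4)$ instantons [8].

For the double well (3),

$$V_{\varphi\varphi}+2\kappa V=(2-\beta)\,\kappa V(0)+\lambda(3-\kappa v^2)\varphi^2+\tfrac12\kappa\lambda\varphi^4 .$$

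If $\beta\le2$ and $\kappa v^2\le3$, this is non-negative. If $\kappa v^2>3$, we put $z=\varphi^2/v^2$ and find

$$V_{\varphi\varphi}+2\kappa V>\lambda v^2\left[3z-1+\tfrac32(1-z)^2\right]=\tfrac12\lambda v^2(1+3z^2)>0 .$$

So for $\beta\le2$ there is no lump of any amplitude, horizon size or number of interpolations. For $\beta>2$, Section III provides a double black hole solution. As $\beta=\lambda v^2/(\Lambda+\kappa\lambda v^4/4)$, this proves (4). In the units $G=\Lambda=1$ of [3], the domain is

$$v<\frac1{\sqrt{4\pi}},\qquad\lambda>\frac2{v^2(1-4\pi v^2)} .$$

Finally we show that no threshold in (1) can be lowered. Fix $n$, $q$, $\beta$ and $\Lambda$, and suppose that double wells admit such lumps along a sequence $v\to0$. The maximum principle for (5) gives $|\varphi|<v$ [1], and (13) gives $\varphi'=O(v)$. In the normalisation (10), $R$ and $f/[r(1-r)]$ then converge uniformly to their SdS values.

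Now $\varphi$ is an eigenfunction with $n$ zeros of $-R^{-2}\partial_rw\,\partial_r+\lambda\varphi^2$, with eigenvalue $m^2$. Dropping the positive term $\lambda\varphi^2$ and passing to the limit in the min–max principle yields $\beta\ge\beta_n(q)$. Thus for $\beta<\beta_n(q)$, sufficiently narrow double wells have no lump with these values of $n$ and $q$.

## V. Radial perturbations

In this section $V$ may have any shape and sign. A *growing mode* is a spherical solution of the linearised field equations that is proportional to $e^{\sigma t}$ with $\operatorname{Re}\sigma>0$ and is not pure gauge. It must be regular, in a suitable gauge, near each point of the static region and of both future horizons.

### A. The master equation

Define

$$dx=\frac{dr}f,\qquad\tau=t+x,\qquad s=\frac R{R'}=\frac wQ,\qquad y=s\varphi'=\frac PQ .$$

Where $R'\ne0$, a time-dependent metric can be written as $-Fb^2d\tau^2+2b\,d\tau\,dR+R^2d\Omega_2^2$. The background has $b=1/R'$ and $F=fR'^2$. With subscripts denoting partial derivatives, the independent field equations are

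$$\frac{b_R}b=\frac\kappa2R\varphi_R^2,\qquad(RFb)_R=b(1-\kappa R^2V),\qquad F_\tau=-\kappa R\varphi_\tau\Big(F\varphi_R+\frac{\varphi_\tau}b\Big),$$

$$F\varphi_{RR}+\frac{1+F-\kappa R^2V}R\,\varphi_R+\frac{2(R\varphi_\tau)_R}{bR}=V_\varphi .$$

For $\delta\varphi=\chi(r)e^{\sigma\tau}$, the first three are solved at linear order by

$$\delta F=-\kappa Fy\,\delta\varphi,\qquad(\delta b/b)'=\kappa y\,\delta\varphi' .\tag{15}$$

The fourth becomes

$$(w\chi')'+2\sigma R(R\chi)'=R^2\mathcal U\chi,\qquad R^2\mathcal U=R^2V_{\varphi\varphi}+\kappa(Qy^2)' .\tag{16}$$

In terms of $\psi=R\chi e^{\sigma x}$ this is the known master equation [1, 9],

$$H\psi\equiv-\psi_{xx}+U\psi=-\sigma^2\psi,\qquad U=\frac{R_{xx}}R+f\,\mathcal U .\tag{17}$$

In a general gauge $\psi e^{\sigma t}=R\,\delta\varphi-y\,\delta R$. This is gauge invariant, so a non-zero $\psi$ is never pure gauge.

The function $Qy^2=P^2/Q$ is analytic at both horizons, even if $R'$ vanishes there. Hence $U$ decays exponentially as $x\to\pm\infty$. The Frobenius exponents of (16) at $r_1$ are $0$ and $-\sigma/\gamma_1$. The analytic solution corresponds to $\psi_-\sim e^{\sigma x}$ as $x\to-\infty$. If $R'(r_1)\neq0$, Eq. (15) shows that it is regular on the future horizon.

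Reflecting $r$ gives the corresponding solution $\psi_+\sim e^{-\sigma x}$ as $x\to+\infty$. Both $\psi_\pm$ are holomorphic in $\sigma$ for $\operatorname{Re}\sigma>-\min\gamma_i$.

Near a zero of $R'$ we use instead the gauge $-f\,d\tau^2+2\,d\tau\,dr+R^2d\Omega_2^2$, with $f$ and $R$ depending on $\tau$ and $r$. It is reached by setting $r=\int b\,dR$, which gives

$$\delta R=R'\xi\,e^{\sigma\tau},\qquad\delta\varphi=(\chi+\varphi'\xi)\,e^{\sigma\tau},\qquad\xi''=-\kappa y\chi' .\tag{18}$$

Three of the field equations in this gauge are

$$R''=-\tfrac\kappa2R\varphi'^2,\qquad\Box\varphi=V_\varphi,\qquad f''=\frac{2[(\nabla R)^2-1]}{R^2}-\kappa(\nabla\varphi)^2 .\tag{19}$$

Their linearisation is a system of ordinary differential equations for $(\delta R,\delta\varphi,\delta f)$ that is analytic and non-singular wherever $f\ne0$. A perturbation given on one side of an interior maximum of $R$ thus extends analytically through it. The remaining field equations continue to hold by analyticity.

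It follows that every solution of (17) is meromorphic at such a maximum, and that its meromorphic continuation describes a regular perturbation. The analogous regularity at wormhole throats was established in [9, 10].

### B. An exact identity

In flat space, negative modes are found by differentiating the background profile [11]. We now construct a gravitational version of this trial function.

Equations (6) and (8) have the known first integral [12]

$$p\equiv Q-\tfrac12R^2f',\qquad p'=1 .$$

Let $J=Qy'=P'-yQ'$. Then $wy'=sJ$ and $R^2\mathcal U=R^2V_{\varphi\varphi}+\kappa y(P'+J)$. The field equations give

$$s'=1+\tfrac\kappa2y^2,\qquad sP''=2P'+R^2V_{\varphi\varphi}\,y,\qquad sQ''=2(Q'-1)-\kappa yP' ,$$

and hence

$$sJ'=2J+2y+R^2V_{\varphi\varphi}\,y+\kappa y^2P'-sQ'y' .$$

Using $s'+2-\kappa y^2=4-s'$ and $sQ=w$, we obtain

$$(wy')'-R^2\mathcal Uy=(4Q-w')\,y'+2y=2(py)' .\tag{20}$$

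The function $\alpha=\sqrt f/R$ obeys $w\alpha'=-p\alpha$. Multiplying $y$ by $\alpha$ therefore removes the term in $y'$:

$$\big(w(\alpha y)'\big)'-R^2\mathcal U\,\alpha y=\Big(1+\frac{p^2}w\Big)\alpha y .$$

In Schrödinger form this reads

$$HZ=-\Sigma Z,\qquad Z=\frac{R\sqrt f\,\varphi'}{R'},\qquad\Sigma=\frac f{R^2}+\frac{p^2}{R^4}>0 .\tag{21}$$

The potential $V$ does not appear in $\Sigma$. Since $(f/R^2)'=-2p/R^4$, we also have

$$\Sigma'=-\frac{4p^2R'}{R^5},\qquad\Sigma(r_i)=\gamma_i^2 .\tag{22}$$

As $R$ is strictly concave, there are three cases up to reflection.

### C. Monotonic radius

Suppose that $R'>0$ on $[r_1,r_2]$, as for the blue and green solutions of [3]. Then $U$ is smooth, and $\gamma_2^2<\Sigma<\gamma_1^2$ between the horizons. The function $Z$ decays exponentially at both ends and has $n-1$ zeros. By the oscillation theorem, zero is the $n$th eigenvalue of $H+\Sigma$.

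On the span of the first $n$ eigenfunctions of $H+\Sigma$ we have $H<-\gamma_2^2$. So $H$ has at least $n$ negative eigenvalues $-\sigma_1^2<\dots<-\sigma_n^2$, with $\sigma_n>\gamma_2$. On the span of the corresponding eigenfunctions, $H+\Sigma<\gamma_1^2-\sigma_n^2$, and by the min–max principle this bound must be positive. We thus have $n$ growing modes, and

$$\gamma_2<\sigma_n<\gamma_1 .\tag{23}$$

For $n=1$ this brackets the fastest spherical instability. For example, the horizon data in the first row of Table I of [3] imply $0.38<\sigma_1<0.5$.

### D. Maximal radius on a horizon

Suppose that $R'(r_1)=0$. Then $\Sigma>\gamma_1^2$ in the interior. Restricting $Z$ to each of its $n-1$ nodal intervals that do not reach $r_1$ gives disjointly supported trial functions. Hence $H$ has $n-1$ eigenfunctions with $\sigma>\gamma_1$.

These modes are regular at $r_1$. Indeed, $y$ has a simple pole there, while (20) shows that $R^2\mathcal Uy$ has no residue. So $\mathcal U(r_1)=0$, and (16) gives $\chi'(r_1)=0$. Then (18) is analytic, and so is $\delta f$, by the last equation in (19).

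One more mode occurs at exactly $\sigma=\gamma_1$. Writing $\chi=yg$ in (16) and using (20), we find

$$wy^2g''+\left[(wy^2)'+2\sigma R^2y^2\right]g'+\left[\big((p+\sigma R^2)y^2\big)'+y^2\right]g=0 .$$

With $\rho=r-r_1$ and a constant $c>0$, the background behaves as

$$y^2=\tfrac2\kappa(s'-1)=\frac c{\rho^2}+O(1),\qquad R^2=R_1^2+O(\rho^2),$$

$$w=2\gamma_1R_1^2\rho+O(\rho^2),\qquad p+\gamma_1R^2=\rho+O(\rho^2).$$

For $\sigma=\gamma_1$ the poles cancel in both square brackets, whereas $wy^2$ has a simple pole. Every solution $g$ is therefore analytic, with $g''(r_1)=0$.

Equation (18) is now solved by $\xi=-sg+\tilde\xi$, where $\tilde\xi''=sg''+2g'$ is analytic. The perturbations

$$\delta R=(R'\tilde\xi-Rg)\,e^{\sigma\tau},\qquad\delta\varphi=\varphi'\tilde\xi\,e^{\sigma\tau}$$

are analytic, and so again is $\delta f$. In particular $\psi_+$ is regular on both horizons, and it supplies the $n$th mode.

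### E. Two black holes

Finally, let $R$ have an interior maximum, placed at $x=0$. Put $l=1$ if $\varphi'\neq0$ there, and $l=2$ otherwise. By (7), $Z$ has a pole of order $l$ and $Qy^2$ has a simple pole. Equations (16), (17) and (21) then give

$$U=\frac{l(l+1)}{x^2}+O(1).$$

Regular perturbations may have a pole in $\psi$, so the variational principle on the whole line does not apply. (Spectral problems with such meromorphic solutions also occur in soliton theory [13].) We count the modes instead by the argument principle, as in Levinson's theorem [14].

Growing modes correspond to zeros with $\operatorname{Re}\sigma>0$ of the Wronskian of the meromorphically continued solutions, and by multiplicity we mean the order of the zero. Define

$$\mathcal W=\psi_+\partial_x\psi_--\psi_-\partial_x\psi_+,\qquad a_\pm=\lim_{x\to0^\pm}|x|^l\psi_\pm,\qquad\mathcal M=\frac{(-1)^l\,\mathcal W}{a_+a_-}.$$

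The functions $\mathcal W(\sigma)$ and $a_\pm(\sigma)$ are holomorphic near the closed right half plane and real on the real axis. We need three facts about them.

*Zeros of $a_\pm$.* The function $Z$ has $n-l$ zeros, and hence $n-l$ nodal intervals that do not touch $x=0$. On each of them (21) gives

$$\int(Z_x^2+UZ^2)\,dx=-\int\Sigma Z^2dx<0 .$$

The self-adjoint operators defined by $H$ on the two half lines therefore have at least $n-l$ negative eigenvalues in total. An eigenfunction is square integrable at $x=0$, so the corresponding $a_\pm$ vanishes. Thus $a_+a_-$ has at least $n-l$ zeros with $\sigma>0$.

*Large $\sigma$.* Near each horizon, $r$ is an analytic function of $e^{2\gamma_1x}$ or $e^{-2\gamma_2x}$. So $U$ is holomorphic in a strip $|\operatorname{Im}x|\le\epsilon$, apart from its pole, and decays exponentially along the strip. We evaluate $\mathcal W$ on the line $\operatorname{Im}x=\epsilon$. There $U$ is integrable, and the Volterra equations for the Jost solutions give $\mathcal W=2\sigma[1+O(1/\sigma)]$.

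On each real half line, $U-l(l+1)/x^2$ is integrable. For such potentials the standard high energy estimate of the radial Jost function [14] is

$$a_\pm=(2l-1)!!\;\sigma^{-l}\,[1+O(1/\sigma)].$$

Both estimates are uniform in $\operatorname{Re}\sigma\ge0$. Therefore

$$\mathcal M=\frac{2(-1)^l\sigma^{2l+1}}{[(2l-1)!!]^2}\,[1+O(1/\sigma)] .\tag{24}$$

*Imaginary $\sigma$.* Let $\sigma=ik$ with $k>0$. Equation (17) has real meromorphic solutions $\theta=x^{-l}+\dots$ and $\vartheta=x^{l+1}/(2l+1)+\dots$, with unit Wronskian. The conserved fluxes are $\operatorname{Im}(\bar\psi_\pm\partial_x\psi_\pm)=\mp k$. Neither $\psi_\pm$ is thus a multiple of $\vartheta$, and we can write

$$\psi_+=a_+(\theta+c_+\vartheta),\qquad\psi_-=(-1)^la_-(\theta+c_-\vartheta),\qquad a_\pm\neq0 .$$

Then $\mathcal M=c_--c_+$, and the fluxes give

$$\operatorname{Im}\mathcal M(ik)=k\left(|a_+|^{-2}+|a_-|^{-2}\right)>0 .\tag{25}$$

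Since the $a_\pm$ are bounded near $\sigma=0$, it follows that $\mathcal M\sim\text{const}\cdot\sigma^j$ there, with an integer $j\le1$.

Now follow $\arg\mathcal M$ anticlockwise around the right half plane, avoiding the origin by a small semicircle. In the limit, the contributions are as follows.

- The large semicircle gives $(2l+1)\pi$, by (24).
- On the upper imaginary axis the argument starts at $\pi/2$ and stays in $(0,\pi)$, by (24) and (25). This gives at least $-\pi/2$. The lower axis gives the same amount, by conjugation.
- The small semicircle gives $-j\pi\ge-\pi$.

The total is at least $(2l-1)\pi$. Being a multiple of $2\pi$, it is at least $2\pi l$. So $\mathcal W$ has at least $l$ more zeros than $a_+a_-$ in the open right half plane. There are thus at least $l+(n-l)=n$ growing modes, which completes the proof of the third result.

## VI. Concluding remarks

The classes of lumps discovered in [3] do not depend on the quartic form or the symmetry of the potential. Every positive barrier with $-V_{\varphi\varphi}>2\kappa V$ at its top supports a lump between two black holes, and for the double well no lump exists otherwise. All these solutions are linearly unstable. No choice of analytic potential allows a single minimally coupled scalar to provide stable, static, spherical hair between two non-degenerate horizons.

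Several questions remain open. We have not shown that the lumps are unique, nor classified which of them expand forever beyond the cosmological horizon. For a given potential, we have not excluded solutions below the thresholds (1), except through (14). Our mode count is a lower bound, so the equality conjectured in [1] for the double well is still unproved. For two black holes we have not determined whether all growth rates are real.

The modes found here are Lorentzian. It would be interesting to relate them to the negative modes of the Euclidean action with conical horizons, since this bears on whether lumps with $n\geq2$ can contribute to black hole seeded vacuum decay.
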